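# Persistent Exposure, Increasing Returns, and Growth without a Knife Edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an economy with a constant population can sustain exponential growth without any equality among the elasticities of its technology and preferences. Research uses personal data, and sharing data adds to a stock of exposure that consumers dislike and that fades gradually. Knowledge has increasing returns, so infinite output in finite time is feasible. Yet on an open set of parameters, every market equilibrium and every social optimum converges, from every initial state, to the same positive and finite growth rate. For the optimum, the set is sharp, and exponential growth survives all small perturbations of the elasticities, including those that destroy the power functional forms. When consumers can delete data at a cost, the growth rate also responds to patience and to policy.

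## 1. Introduction

Income per head in advanced economies has grown at a nearly constant rate for more than a century, but the theories that explain this are fragile. Suppose that knowledge follows $\dot A=\eta A^{\zeta}$ at constant research effort. Growth dies out if $\zeta<1$, and output becomes infinite in finite time if $\zeta>1$. Romer (1990) therefore needs $\zeta=1$ exactly, the knife edge criticized by Solow (1994). Jones (1995) frees $\zeta$, but growth then requires an exponentially growing population. Groth and Schou (2002) ask whether an exhaustible input can tame increasing returns, and find that growth is unstable unless population grows.

This leaves a basic question. Can an economy with a constant population and no exogenous technical progress converge to exponential growth from every initial state, and continue to do so when all the elasticities of its technology and preferences are perturbed independently?

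We answer yes. We use the central idea of Cong, Xie, and Zhang (2021): innovation requires data, which consumers supply at a convex privacy cost and supply less of as they become richer. In their model, long-run growth is proportional to population growth and vanishes without it. We attach the privacy cost to the *stock* of data in circulation, which we call exposure, and we allow increasing returns to knowledge.

Let $\gamma>1$ be relative risk aversion, $\sigma>1$ the elasticity of privacy harm, $\xi$ the elasticity of research with respect to data, and $\delta$ the rate at which exposure fades. Whenever

$$\frac{\xi(\gamma-1)}{\sigma}<\zeta-1<\xi(\gamma-1),\tag{1}$$

the growth rate of consumption converges to

$$g^*=\frac{\xi(\sigma-1)\,\delta}{\xi(\gamma-1)-(\zeta-1)}>0.\tag{2}$$

This holds in every equilibrium and on every optimal path, although the planner's problem is not concave in knowledge. Below the band (1), optimal growth is slower than exponential. Above it, the planner chooses a singularity. We then drop the functional forms and show that the long-run average rate of optimal growth stays close to $g^*$ in every economy whose elasticities are close to the benchmark values.

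The mechanism has two parts. As old exposure fades, the marginal harm from new data falls, which invites more research. As research makes consumers richer, they value privacy more relative to goods, which restrains research. Knowledge therefore advances at a pace set by the fading of exposure.

Something must be linear in the limit in any model of exponential growth. Here it is the decay of exposure near zero, and Taylor's theorem supplies that linearity: any smooth decay law with a positive slope at zero gives the result. We do exclude degenerate laws whose slope at zero vanishes. Our findings are consistent with Growiec (2007, 2010), who shows that an exactly regular growth path requires a knife edge. Our economy has no exactly balanced path, and its growth rate is constant only in the limit.

Our paper contributes first to the debate on robust growth. The closest result is that of Peretto (2018), who obtains stable exponential growth on a thick parameter set by letting product proliferation absorb increasing returns. In that model, entry and operating costs are specified to scale in step with firms' output or quality, so that the dynamics reduce to a stationary measure of firm size. We need no such proportionality, and we prove robustness in a space of functions. Horii (2024) obtains steady growth of measured GDP without a knife edge, but without exponential growth in the quantity, quality, or variety of output. In our economy the consumption that enters utility grows exponentially. Relative to Groth and Schou (2002), we obtain global stability without population growth.

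We also build on work in which income effects limit the use of harmful technologies (Stokey 1998, Jones 2016). Decaying stocks of harm are familiar from models of growth with pollution (Michel and Rotillon 1995, Stokey 1998, Aghion and Howitt 1998), where sustained growth comes from a linear technology or from exogenous progress. Here the stock replaces those assumptions. Finally, Aghion, Jones, and Jones (2019), Davidson et al. (2026), and Farboodi, Koh, and Xia (2026) show how automation can create increasing returns and explosive growth. We identify an open set of economies in which an explosion is feasible but steady growth is chosen.

## 2. The Model

Time is continuous. The population is constant and has measure one. The state consists of knowledge $A$ and exposure $P$, with arbitrary initial values $A_0,P_0>0$.

### 2.1. Consumers

Each consumer supplies one unit of labor, consumes $c$, and sells data at rate $\varphi\ge0$. We measure utility by its shortfall from its upper bound, so the consumer minimizes

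$$\int_0^\infty e^{-\rho t}\,[m(c)+h(P)]\,dt,\qquad m(c)=\frac{c^{1-\gamma}}{\gamma-1},\quad h(P)=P^\sigma,\tag{3}$$

where $\rho>0$ and $\gamma,\sigma>1$. Her exposure follows

$$\dot P=\varphi-\delta P,\qquad \delta>0.\tag{4}$$

The marginal utility cost of selling data at date $t$ is therefore

$$\mu(t)=\sigma\int_t^\infty e^{-(\rho+\delta)(s-t)}P(s)^{\sigma-1}ds.\tag{5}$$

### 2.2. Production and Research

A share $l$ of labor does research. Net output is consumed, and

$$c=A(1-l).\tag{6}$$

The wage is $w=\alpha A$, where $\alpha\in[1/2,1)$. Each unit of knowledge is a patent that earns $(1-\alpha)(1-l)$. This is the reduced form of the expanding-variety production side in Cong, Xie, and Zhang (2021). If labor has elasticity $\alpha_0$ in final production, then $\alpha=1/(2-\alpha_0)$.

Competitive research firms take $A$ as given and produce patents according to

$$\dot A=\eta A^\zeta\varphi^\xi l^\lambda,\qquad \eta,\zeta,\xi,\lambda>0,\quad \xi+\lambda<1.\tag{7}$$

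They buy data at price $p$, sell patents at price $v$, and pay their profits to consumers.

### 2.3. Equilibrium and Optimum

We do not rule out explosions by assumption. A path is defined on $[0,T)$, where either $T=\infty$ or $A(t)\to\infty$ as $t\uparrow T<\infty$. The second case is a *singularity*. After a singularity $m=0$ and no data are needed.

An *equilibrium* is a path with $c>0$ on which markets clear and the following conditions hold.

1. Consumers optimize. Goods at date $t$ have present value $e^{-\rho t}c^{-\gamma}$, positive data sales require $c^{-\gamma}p=\mu$, and $e^{-\rho t}c^{-\gamma}vA\to0$ as $t\uparrow T$.
2. The patent price $v$ is the present value of a patent's earnings.
3. Research firms maximize $v\dot A-wl-p\varphi$.

An *optimal path* minimizes (3) subject to (4), (6), and (7), over measurable $l\in[0,1]$ and locally integrable $\varphi\ge0$.

### 2.4. The Role of Persistent Exposure

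Throughout, write

$$a=\gamma-1,\qquad \beta=\zeta-1,\qquad k=\frac{\beta}{\xi},\qquad \nu=\frac{a-k}{\sigma-1}.$$

Condition (1) says that $a/\sigma<k<a$. It implies

$$0<\nu<a/\sigma<k,\qquad g^*=\delta/\nu.\tag{8}$$

An informal calculation explains these inequalities. Doubling knowledge takes data of order $A^{-k}$, at a utility cost of order $P^{\sigma-1}A^{-k}$. The utility gain is of order $A^{-a}$. Because $k<a$, the gain falls faster than the cost, and research pauses when $P$ is of order $A^{-\nu}$. Because $k>\nu$, the inflow of data is then negligible relative to $P$. Exposure thus decays at rate $\delta$, and knowledge grows at rate $\delta/\nu$. The proofs are in the e-companion.

## 3. Convergence to Balanced Growth

### 3.1. Growth and Research Labor in the Market Economy

**Proposition 1.** *Suppose (1) holds. From every initial state an equilibrium exists, and no equilibrium has a singularity. In every equilibrium, $\dot A/A\to g^*$ and $\dot c/c\to g^*$. The variables $Ae^{-g^*t}$, $Pe^{\delta t}$, and $\varphi e^{kg^*t}$ have positive finite limits. Research labor converges to $l_D$, where*

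$$\frac{l_D}{1-l_D}=\frac{1-\alpha}{\alpha}\cdot\frac{\lambda g^*}{\rho+\gamma g^*}.$$

Since $\zeta>1$, any constant positive $l$ and $\varphi$ would produce a singularity. Prices prevent it by reducing data use at the rate that offsets increasing returns. A change in $\zeta$ within the band changes that rate, and growth remains exponential.

### 3.2. Growth and Research Labor under the Planner

**Proposition 2.** *Suppose (1) holds. From every initial state an optimal path exists. Every optimal path has the properties in Proposition 1, with $l_D$ replaced by $l_S$, where*

$$\frac{l_S}{1-l_S}=\frac{\lambda g^*}{\rho+(\gamma-\zeta)g^*}.$$

The market thus has the optimal long-run growth rate but too little research labor, since $l_D<l_S$.

The planner's problem is unchanged if $l$ is the share of output spent on research. With spending $R=lA$, equation (7) reads $\dot A=\eta A^{\zeta-\lambda}R^\lambda\varphi^\xi$. Condition (1) is then compatible with ideas becoming harder to find (Bloom et al. 2020). For illustration, let $\gamma=\sigma=2$, $\xi=0.2$, and $\lambda=0.7$. The band is $0.4<\zeta-\lambda<0.5$, and the values $\zeta-\lambda=0.42$ and $\delta=0.01$ give $g^*=2.5\%$.

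### 3.3. Growth outside the Band

**Proposition 3.** *On every optimal path:*

*(i) if $\zeta-1<\xi(\gamma-1)/\sigma$, there is no singularity and $t^{-1}\log A(t)\to0$;*

*(ii) if $\zeta-1>\xi(\gamma-1)$, there is a singularity.*

*If the disutility $P^\sigma$ is replaced by the flow disutility $\varphi^\sigma$, then (i) still holds, and there is a singularity whenever $\zeta-1>\xi(\gamma-1)/\sigma$.*

With a flow cost of privacy, exponential growth is therefore possible for at most one value of $\zeta$. Persistence widens that point into an interval. We do not classify the two endpoints.

### 3.4. Data Deletion and Policy

The growth rate (2) depends on preferences and on $\delta$, which data retention rules can influence. We now let consumers choose how fast exposure fades. A consumer deletes data at rate $z$, her flow disutility is $P^2+z^2/\psi$, and

$$\dot P=\varphi-\delta P-z.$$

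Here $\delta\ge0$, the parameter $\psi>0$ measures the ease of deletion, and $P$ and $z$ are unrestricted in sign. We consider equilibria with finite utility. The quadratic costs are a functional-form restriction used only in this subsection.

**Proposition 4.** *Suppose (1) holds with $\sigma=2$. From every initial state an equilibrium exists. No equilibrium has a singularity, and in every equilibrium*

$$\frac{\dot c}{c}\to\frac{\xi\,\delta^*}{\xi(\gamma-1)-(\zeta-1)},\qquad \delta^*=\sqrt{(\rho/2+\delta)^2+\psi}-\rho/2 .$$

Growth is positive even when $\delta=0$, so it needs no exogenous decay. More patient economies grow faster. A policy that makes deletion easier raises the long-run growth rate.

## 4. Robustness: General Preferences and Technologies

### 4.1. Assumptions

An open set of parameters could still hide a knife edge in the functional forms. We therefore let the planner minimize the integral in (3) for general $m$ and $h$, subject to (6) and

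$$\dot A=F(A,l,\varphi),\qquad \dot P=\varphi-d(P).$$

**Assumption 1.**

(a) $m$ is positive, convex, and strictly decreasing on $(0,\infty)$, with $m(\infty)=0$ and $m(0)=m(0+)\le\infty$.

(b) $h$ is $C^1$, convex, and strictly increasing, with $h(0)=0$.

(c) $d$ is $C^1$, with $d(0)=0$ and $0<\underline\delta\le d'\le\bar\delta$. We write $\delta=d'(0)$.

(d) $F$ is continuous, nondecreasing in each argument, and concave in $(l,\varphi)$, with $F(A,l,0)=0$. For each $A$, $F(A,1,\varphi)/\varphi\to0$ as $\varphi\to\infty$. On compact ranges of $A$, $F$ is Lipschitz in $A$ with a constant of order $1+\varphi$.

(e) For each $A>0$, the ratio $F(A,l,\varphi)/(l+h(\varphi))$ is unbounded as $(l,\varphi)\to(0,0)$.

Part (e) is an Inada condition. The model of Section 2 satisfies Assumption 1; for (e), take $l=\varphi^\sigma$.

**Definition.** An economy is *$\epsilon$-close* to the benchmark $(\gamma,\sigma,\zeta,\xi)$ if

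$$c^{-a-\epsilon}\le m(c)\le c^{-a+\epsilon},\qquad P^{\sigma-1+\epsilon}\le h'(P)\le P^{\sigma-1-\epsilon},$$

$$A^{\zeta-\epsilon}\varphi^{\xi+\epsilon}\le F(A,l,\varphi)\le A^{\zeta+\epsilon}\varphi^{\xi-\epsilon},$$

for all sufficiently large $c$ and $A$, all sufficiently small $P$ and $\varphi$, and all $l\in[1/2,1]$.

It suffices that the elasticities of $m$ and $h'$, and those of $F$ in $A$ and $\varphi$, stay within $\epsilon/2$ of their benchmark values in these ranges. The elasticities need not be constant or convergent, and $F$ need not be separable.

### 4.2. Result and Discussion

Let $\bar c(t)=\int_t^{t+1}c(s)\,ds$ denote annual consumption.

**Proposition 5.** *Fix a benchmark with $\gamma,\sigma>1$ and $\xi\in(0,1]$ that satisfies (1). For every $\epsilon'\in(0,1)$ there is an $\epsilon>0$ with the following property. In every $\epsilon$-close economy satisfying Assumption 1, and for all $\rho,A_0,P_0>0$, an optimal path exists. No optimal path has a singularity, and every optimal path satisfies*

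$$(1-\epsilon')g^*\le\liminf_{t\to\infty}\frac{\log A(t)}t\le\limsup_{t\to\infty}\frac{\log A(t)}t\le(1+\epsilon')g^*.$$

*The same bounds hold with $\bar c(t)$ in place of $A(t)$.*

This answers the question in the introduction. A perturbation of the same size can turn a model with $\zeta=1$ into one with subexponential or explosive growth. Here it moves the long-run growth rate only slightly. The decay law matters only through its slope at zero.

## 5. Conclusion

Exponential growth with a constant population does not require constant returns to accumulable inputs, or any other equality among the elasticities of technology and preferences. It arises when research has increasing returns within a range, uses an input whose harm persists, and is held back by an income effect. The income effect converts the exponential decay of the harm into exponential growth of knowledge.

Our results are asymptotic, and the model omits physical capital. Robustness to functional forms is proved for the planner, while the market results use power functions. Whether actual economies lie in the band (1) is an empirical question.

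## References

Aghion P, Howitt P (1998) *Endogenous Growth Theory* (MIT Press).

Aghion P, Jones BF, Jones CI (2019) Artificial intelligence and economic growth. *The Economics of Artificial Intelligence: An Agenda* (University of Chicago Press).

Bloom N, Jones CI, Van Reenen J, Webb M (2020) Are ideas getting harder to find? *American Economic Review* 110(4).

Cong LW, Xie D, Zhang L (2021) Knowledge accumulation, privacy, and growth in a data economy. *Management Science* 67(10). arXiv:2109.10028.

Davidson T, Halperin B, Houlden T, Korinek A (2026) When does automating AI research produce explosive growth? Feedback loops in innovation networks. NBER Working Paper 35155.

Farboodi M, Koh A, Xia A (2026) Data-driven automation. arXiv:2606.10127.

Groth C, Schou P (2002) Can non-renewable resources alleviate the knife-edge character of endogenous growth? *Oxford Economic Papers* 54(3).

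Growiec J (2007) Beyond the linearity critique: The knife-edge assumption of steady-state growth. *Economic Theory* 31(3).

Growiec J (2010) Knife-edge conditions in the modeling of long-run growth regularities. *Journal of Macroeconomics* 32(4).

Horii R (2024) Non-exponential growth theory. ISER Discussion Paper 1212 (revised), Osaka University.

Jones CI (1995) R&D-based models of economic growth. *Journal of Political Economy* 103(4).

Jones CI (2016) Life and growth. *Journal of Political Economy* 124(2).

Komlós J (1967) A generalization of a problem of Steinhaus. *Acta Mathematica Academiae Scientiarum Hungaricae* 18.

Michel P, Rotillon G (1995) Disutility of pollution and endogenous growth. *Environmental and Resource Economics* 6.

Peretto PF (2018) Robust endogenous growth. *European Economic Review* 108.

Romer PM (1990) Endogenous technological change. *Journal of Political Economy* 98(5).

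Solow RM (1994) Perspectives on growth theory. *Journal of Economic Perspectives* 8(1).

Stokey NL (1998) Are there limits to growth? *International Economic Review* 39(1).

Ważewski T (1947) Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires. *Annales de la Société Polonaise de Mathématique* 20.

---

# E-Companion: Proofs and Extensions

Throughout, $C$ is a positive constant that may change from line to line. It may depend on the economy and the path, but not on time.

## EC.1. Proofs for the Baseline Model

### EC.1.1. A System Common to the Market and the Planner

Let $\chi(l)=l(1-l)^{-\gamma}$ and fix $b,\theta,\kappa>0$. *System (S)* consists of (5) and

$$\dot A=gA,\qquad g=\eta A^\beta\varphi^\xi l^\lambda,\qquad \dot P=\varphi-\delta P,\tag{EC.1}$$

$$\chi(l)=\lambda Qg,\qquad \mu\varphi=\kappa QgA^{-a},\tag{EC.2}$$

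$$\dot Q=(\rho+bg)Q-\theta(1-l)^{-a}\tag{EC.3}$$

on $[0,T)$, with $0<l<1$, $\varphi>0$, and $Q$ positive and bounded. The variable $Q$ will be a normalized value of knowledge.

Assume (1), so that $\Delta:=\xi a-\beta>0$. Define

$$\omega=\eta(\kappa/\lambda)^\xi A^{-\Delta}\mu^{-\xi}.$$

The static equations in (EC.1) and (EC.2) are equivalent to

$$\lambda Q\omega=l^{1-\xi-\lambda}(1-l)^{-\gamma(1-\xi)},\qquad g=\omega\chi^\xi l^\lambda,\qquad \varphi=\chi\,(\omega/\eta)^{1/\xi}A^{-k}.\tag{EC.4}$$

Thus $l$ is a smooth function of $Q\omega$, with positive derivative, that maps $(0,\infty)$ onto $(0,1)$. Also, $g$ is a smooth function of $(Q,\omega)$ with $\partial g/\partial Q>0$. Setting $\Psi(l)=b\chi(l)/\lambda-\theta(1-l)^{-a}$ and $D(t)=-\xi\dot\mu/\mu$, we obtain

$$\dot Q=\rho Q+\Psi(l),\qquad \dot\omega/\omega=D-\Delta g.\tag{EC.5}$$

Let $D^*=\xi(\sigma-1)\delta=\Delta g^*$, and define $l^*$ by

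$$\frac{l^*}{1-l^*}=\frac{\lambda\theta g^*}{\rho+bg^*}.$$

**Lemma EC.1.** *Under (1), every solution of (S) with $A(0),P(0)>0$ has $T=\infty$, $g\to g^*$, $\dot c/c\to g^*$, and $l\to l^*$. Moreover, $Ae^{-g^*t}$, $Pe^{\delta t}$, and $\varphi e^{kg^*t}$ have positive finite limits.*

*Proof.* **Step 1: No singularity.** Since $P(s)\ge P(t)e^{-\delta(s-t)}$ for $s\ge t$, equation (5) gives $\mu\ge\sigma P^{\sigma-1}/(\rho+\sigma\delta)$. Differentiating (5) gives

$$\dot\mu=(\rho+\delta)\mu-\sigma P^{\sigma-1},\tag{EC.6}$$

and hence $D\le D^*$. So $\omega$ is bounded on bounded time intervals. Because $Q$ is bounded, (EC.4) shows that $g$ is bounded on such intervals. Thus $T=\infty$.

**Step 2: Bounds.** Choose $l_0\in(0,1)$ with $\Psi\le-\theta/2$ on $[0,l_0]$, and let $Q_0=\theta/[4(\rho+D^*)]$. In the region where $l\le l_0$ and $Q\le Q_0$,

$$\dot Q\le-\frac\theta4,\qquad \frac{d}{dt}\log(Q\omega)\le\rho+D^*-\frac{\theta}{2Q}<0.$$

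A path in this region would stay there, and $Q$ would reach zero in finite time. Hence at every date $l>l_0$ or $Q>Q_0$.

When $\omega$ is large, either alternative gives $l>l_0$ by (EC.4). Then $g\ge\omega\chi(l_0)^\xi l_0^\lambda>g^*$, so $\dot\omega<0$. Therefore $\omega$ is bounded above, and $l$ is bounded away from one. The same two alternatives now show that $Q$ is bounded away from zero.

**Step 3: $D\to D^*$.** By Step 2 and (EC.4), $\varphi\le CA^{-k}$. Thus $P$ and $\mu$ are bounded. If $A$ were bounded, then $\omega$, $l$, and $g$ would be bounded away from zero, which is a contradiction. So $A\to\infty$.

For $s\ge t$ we have $P(s)\le P(t)+CA(t)^{-k}$. Hence $\mu\le C(P+A^{-k})^{\sigma-1}$. The upper bound on $\omega$ says that $\mu\ge C^{-1}A^{-\nu(\sigma-1)}$. Since $k>\nu$, these inequalities give $P\ge C^{-1}A^{-\nu}$ for large $t$, and so

$$\varphi/P\le CA^{\nu-k}\to0.\tag{EC.7}$$

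Therefore $\dot P/P\to-\delta$. Dominated convergence in (5) gives $\mu/P^{\sigma-1}\to\sigma/(\rho+\sigma\delta)$, and (EC.6) gives $D\to D^*$.

Since $g\le C\omega$, at late dates $\dot\omega>0$ whenever $\omega$ is small. Thus $(Q,\omega)$ stays in a compact subset of $(0,\infty)^2$.

**Step 4: Convergence.** Let $\Omega$ be the compact set of limit points of $(Q,\omega)$. Apply the Arzelà–Ascoli theorem to time translates of the path. Through each point of $\Omega$ there then passes a solution of (EC.5) with $D\equiv D^*$ that is defined for all real times and stays in $\Omega$.

Take a point of $\Omega$ at which $\omega$ is largest. There $\dot\omega=0$, so $g=g^*$. Also

$$0\ge\frac{d^2}{dt^2}\log\omega=-\Delta\,\frac{\partial g}{\partial Q}\,\dot Q,$$

so $\dot Q\ge0$. By (EC.2) and (EC.3),

$$\dot Q/Q=\rho+bg^*-\lambda\theta g^*(1-l)/l.$$

Hence $l\ge l^*$ at this point. By (EC.4), $\omega\le\omega^*:=g^*/[\chi(l^*)^\xi (l^*)^\lambda]$ there.

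The symmetric argument at a point where $\omega$ is smallest gives $\omega\ge\omega^*$. Thus $\omega\equiv\omega^*$ on $\Omega$. It follows that $g\equiv g^*$ and $l\equiv l^*$ on $\Omega$, so $\Omega$ is a single rest point.

Consequently $(Q,\omega)$ converges and its derivative tends to zero. Hence $\dot l\to0$ and $\dot c/c\to g^*$. The bound (EC.7) is now integrable, so $Pe^{\delta t}$ has a positive finite limit. The limits for $A$ and $\varphi$ follow from the definition of $\omega$ and from (EC.4). Q.E.D.

**Lemma EC.2.** *Under (1), system (S) has a solution with bounded $P$ and $\mu$ from every $A_0,P_0>0$.*

*Proof.* We use the retraction method of Ważewski (1947). Consider the differential equations for $(A,P,Q,\mu)$ in (EC.1), (EC.5), and (EC.6). Determine $l,g,\varphi$ from (EC.4) when $Q>0$, and set them to zero when $Q\le0$.

For $A,P,\mu>0$, the vector field is continuous and locally Lipschitz in $(A,P,\mu)$. It is also locally Lipschitz in $Q$ where $Q\ne0$. Near $Q=0$, the derivative $\dot Q$ is close to $-\theta$, so $Q$ can serve as the independent variable. Solutions are therefore unique and depend continuously on initial values.

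The function $\Psi$ is bounded below. Choose $\bar Q$ with $\rho\bar Q+\inf\Psi>0$, and choose $0<c_0<\sigma/(\rho+\sigma\delta)$. Consider the region

$$0\le Q\le\bar Q,\qquad c_0P^{\sigma-1}\le\mu\le\bar\mu.$$

In this region, $P\ge1$ implies $\mu\ge c_0$. By (EC.4) and $A\ge A_0$, it then implies $\varphi\le C_0$ for a constant $C_0$ independent of $\bar\mu$. So

$$P_0e^{-\delta t}\le P\le\bar P:=\max\{P_0,1,C_0/\delta\}$$

while a solution stays in the region. During that time $\omega$ and $g$ are bounded on bounded intervals, so the solution continues. Fix $\bar\mu>\sigma\bar P^{\sigma-1}/(\rho+\delta)$.

Solutions cross each of the four sides strictly outward:

- At $Q=0$, we have $\dot Q=-\theta<0$.
- At $Q=\bar Q$, we have $\dot Q>0$.
- At $\mu=\bar\mu$, we have $\dot\mu>0$.
- At $\mu=c_0P^{\sigma-1}$, the derivative of $\mu-c_0P^{\sigma-1}$ is at most $[(\rho+\sigma\delta)c_0-\sigma]P^{\sigma-1}<0$.

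The coordinates

$$\left(\frac Q{\bar Q},\ \frac{\mu-c_0P^{\sigma-1}}{\bar\mu-c_0P^{\sigma-1}}\right)$$

identify the possible initial values $(Q(0),\mu(0))$ with the unit square. Suppose every solution left the region. Strict crossing would make the exit point continuous in the initial value, giving a retraction of the square onto its boundary. No such retraction exists.

Hence some solution stays in the interior forever. Its $\mu$ is bounded and solves (EC.6), so it satisfies (5). Q.E.D.

### EC.1.2. Proof of Proposition 1: The Market Economy

In equilibrium $v>0$. The research firm's problem has a solution only if $p>0$. That solution is interior, with $\lambda v\dot A=wl$ and $\xi v\dot A=p\varphi$.

Put $y=c^{-\gamma}vA$ and $Q=yA^a/\alpha$. The firm's conditions become (EC.2) with $\kappa=\alpha\xi$. The present-value condition gives

$$\frac{d}{dt}(c^{-\gamma}v)=\rho\,c^{-\gamma}v-(1-\alpha)A^{-\gamma}(1-l)^{-a}.\tag{EC.8}$$

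This is (EC.3) with $b=\gamma$ and $\theta=(1-\alpha)/\alpha$. It follows that

$$\dot y=\rho y-\alpha A^{-a}\left[\theta(1-l)^{-a}-\chi(l)/\lambda\right].$$

The bracket tends to $-\infty$ as $l\to1$, so it has an upper bound $B>0$. Integrating to $T$ and using transversality gives $y(t)\le\alpha BA(t)^{-a}/\rho$. Thus $Q$ is bounded, the equilibrium solves (S), and Lemma EC.1 applies.

Conversely, take a solution from Lemma EC.2. Set $v=\alpha QA^{-\gamma}c^\gamma$ and $p=\mu c^\gamma$. Then $c^{-\gamma}v$ is bounded and solves (EC.8), so $v$ is the present value of earnings. Since $y$, $\mu$, and $P$ are bounded, the transversality conditions hold. Consumers and research firms face convex optimization problems, so their first-order conditions suffice. The solution is an equilibrium. Q.E.D.

### EC.1.3. Existence and Basic Bounds for the Planner

The next two lemmas use only Assumption 1.

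**Lemma EC.3.** *An optimal path exists.*

*Proof.* The policy $l=\varphi=0$ has finite cost. Take a minimizing sequence $(l_n,\varphi_n)$ with states $(A_n,P_n)$, where $A_n=\infty$ after a singularity. On $[t,t+1]$ we have $P_n\ge e^{-\bar\delta(t+1)}\int_0^t\varphi_n$. Since $h$ is unbounded, $\varphi_n$ is bounded in $L^1[0,t]$ for every $t$.

The functions $A_n$ and $e^{\bar\delta t}P_n$ are monotone. By Helly's theorem we may assume that $A_n\to\hat A$ and $P_n\to\hat P$ pointwise.

Komlós (1967) shows that a bounded sequence in $L^1$ has a subsequence whose Cesàro means, and those of all its further subsequences, converge almost everywhere to one integrable function. By diagonalization we may assume that the Cesàro means of $(l_n,\varphi_n)$ converge almost everywhere to an admissible $(l,\varphi)$. Let $(A,P)$ be its state path.

Fatou's lemma gives $\hat P(t)-\hat P(s)\ge\int_s^t[\varphi-d(\hat P)]$ for $s<t$. By Gronwall's inequality, $P\le\hat P$.

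For fixed $K$, sublinearity makes $F(K,l_n,\varphi_n)$ uniformly integrable on bounded intervals. The same holds when $F$ is evaluated at the Cesàro means. Hence the functions $\min\{A_n,K\}$ are locally equicontinuous, and $\hat A$ is continuous as a map into $[A_0,\infty]$. If $s<t$ and $\hat A(t)<K$, concavity and Vitali's theorem give

$$\hat A(t)-\hat A(s)\le\int_s^tF(K,l,\varphi).$$

Letting $K\downarrow\hat A(t)$ and subdividing the interval yields $\hat A(t)-\hat A(s)\le\int_s^tF(\hat A,l,\varphi)$. By comparison, $\hat A\le A$.

For almost every $t$ with $A(t)<\infty$ and every $K>A(t)$, convexity now shows that the Cesàro means of $m(c_n(t))$ have lower limit at least $m(K(1-l(t)))$. Also $h(P_n)\to h(\hat P)\ge h(P)$. Let $K\downarrow A(t)$ and apply Fatou's lemma. The cost of $(l,\varphi)$ is at most the infimum. Q.E.D.

Fix an optimal path. Write $I(t)=\int_t^{t+1}\varphi$ and $A_\infty=\sup_tA(t)$. Given $t$, let $P^0(s)$ be exposure at $s\ge t$ if no data are used after $t$. Put $\kappa_0=e^{-2\bar\delta}$.

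**Lemma EC.4.** *On an optimal path, $P\to0$ and $A_\infty=\infty$. For every $t$,*

$$\int_t^\infty e^{-\rho(s-t)}\left[m(c)+h(P)-h(P^0)\right]ds\le \frac{m(A(t))}\rho,\tag{EC.9}$$

$$\max\{h(\kappa_0I(t)),\ I(t)\,h'(\kappa_0P(t))\}\le C\,[m(A(t))-m(A_\infty)],\tag{EC.10}$$

$$P(s)\le P(t)e^{-\underline\delta(s-t)}+C\sup_{u\ge t}I(u)\qquad(s\ge t).\tag{EC.11}$$

*Proof.* Inequality (EC.9) says that stopping all research at $t$ is no improvement.

For $s\in[t+1,t+2]$, Assumption 1(c) gives $P^0(s)\ge\kappa_0P(t)$ and $P(s)-P^0(s)\ge\kappa_0I(t)$. Convexity and $h(0)=0$ give

$$h(P^0+x)-h(P^0)\ge\max\{h(x),\,xh'(P^0)\}.$$

Since $m(c)\ge m(A_\infty)$ and $P\ge P^0$ at all dates, (EC.10) follows from (EC.9).

Integrating $\dot P\le\varphi-\underline\delta P$ gives (EC.11). By (EC.10), $I\to0$, and then (EC.11) gives $P\to0$.

Suppose that $A_\infty<\infty$. The optimal continuation cost is always at least $m(A_\infty)/\rho$. From a state $(A,P)$, using a constant $(l,\varphi)$ for one unit of time and then stopping costs at most

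$$\frac1\rho\left[(1-e^{-\rho})\,m(A(1-l))+e^{-\rho}\,m(A+F(A,l,\varphi))+h(P+\varphi)\right].$$

At $(A_\infty,0)$ and for small $(l,\varphi)$, this bound minus $m(A_\infty)/\rho$ is at most

$$C(l+h(\varphi))-C^{-1}F(A_\infty,l,\varphi).$$

By Assumption 1(e), some choice makes this negative. The bound is continuous in the state, and $(A(t),P(t))\to(A_\infty,0)$. This contradicts optimality at a late date. Q.E.D.

### EC.1.4. Proof of Proposition 2: The Planner

Existence follows from Lemma EC.3. We show that every optimal path solves (S).

Fix $t<T$. Multiply $A(t)$ by $e^x$, add $x'$ to $P(t)$, and keep the future paths of $l$ and $g$ unchanged. This requires multiplying future data use by $e^{-kx}$. The consumption cost is multiplied by $e^{-ax}$, and exposure becomes

$$P^0(s)+x'e^{-\delta(s-t)}+e^{-kx}\,(P(s)-P^0(s)).$$

Since $P$ is bounded, the continuation cost is $C^1$ in $(x,x')$ near zero. Its derivatives at zero are $-y(t)$ and $\mu(t)$, where

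$$y(t)=\int_t^\infty e^{-\rho(s-t)}\left[a\,m(c)+k\sigma P^{\sigma-1}(P-P^0)\right]ds=\int_t^\infty e^{-\rho(s-t)}\left[a\,m(c)+k\mu\varphi\right]ds.$$

The second equality follows from Fubini's theorem. Since $P^{\sigma-1}(P-P^0)\le P^\sigma-(P^0)^\sigma$, inequality (EC.9) shows that $Q:=yA^a$ is bounded. It is also positive.

Now let $t$ be a Lebesgue point of $(m(c),\varphi,g)$. Replace the controls on $[t-\tau,t]$ by constants $(l',\varphi')$ with $l'<1$, and continue as above. Divide the change in cost by $\tau$ and let $\tau\downarrow0$. Optimality implies that $(l(t),\varphi(t))$ minimizes

$$m(A(1-l'))+\mu\varphi'-y\,\eta A^\beta(\varphi')^\xi(l')^\lambda.$$

Because $\xi+\lambda<1$, the minimizer is interior. Its first-order conditions are (EC.2) with $\kappa=\xi$.

Differentiating $y$ gives $\dot y=\rho y-A^{-a}(1-l)^{-a}-\beta gy$. This is (EC.3) with $\theta=1$ and $b=a-\beta=\gamma-\zeta>0$. After the controls are modified on a null set, the path solves (S), and Lemma EC.1 applies. Q.E.D.

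### EC.1.5. Proof of Proposition 3: Outside the Band

Write $A=A(t)$. It is unbounded by Lemma EC.4.

(i) By (EC.10), $I(t)\le CA^{-a/\sigma}$. While knowledge stays below $2A$, Jensen's inequality bounds its increase over $[t,t+1]$ by

$$\eta(2A)^\zeta I(t)^\xi\le CA^{1+\beta-\xi a/\sigma}=o(A).$$

Hence $A(t+1)/A(t)\to1$ as $A(t)\to\infty$. This gives both claims.

(ii) Suppose there is no singularity. Let $q=\beta-\xi a>0$ and $\tau=A^{-q}$. Using $l=1/2$ and the constant data flow

$$\hat\varphi=\left(\frac{2^\lambda A^{-\beta}}{\beta\eta\tau}\right)^{1/\xi}=CA^{-a}$$

produces a singularity at $t+\tau$. Since $P$ is bounded, this plan costs at most $CA^{-a-q}$ beyond the unavoidable harm from $P^0$.

If the optimal path takes time $\tau'$ to double $A$, its corresponding cost is at least $m(2A)(1-e^{-\rho\tau'})/\rho$. Hence $\tau'\le CA^{-q}$ for large $A$. The successive doubling times are summable, which is a contradiction.

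With flow disutility, the one-period experiment in Lemma EC.4 again shows that $A$ is unbounded. Comparison with stopping gives $\int_t^{t+1}\varphi^\sigma\le CA^{-a}$. Thus $I(t)\le CA^{-a/\sigma}$, and the proof of (i) applies. If $\beta>\xi a/\sigma$, repeat the proof of (ii) with $q=\beta-\xi a/\sigma$. Then $\hat\varphi=CA^{-a/\sigma}$, and the harm is $\tau\hat\varphi^\sigma=CA^{-a-q}$, as required. Q.E.D.

## EC.2. Proofs for the Extensions

### EC.2.1. Proof of Proposition 4: Data Deletion

The consumer's conditions are $z=\psi\mu/2$ and $\dot\mu=(\rho+\delta)\mu-2P$. The number $\delta^*>\delta$ satisfies $(\delta^*-\delta)(\rho+\delta+\delta^*)=\psi$. Define

$$\tilde P=P+\tfrac12(\delta^*-\delta)\mu.$$

Direct substitution gives

$$\dot{\tilde P}=\varphi-\delta^*\tilde P,\qquad \dot\mu=(\rho+\delta^*)\mu-2\tilde P.$$

The data price is positive, so $\tilde P(0)\ge P_0>0$. Finite utility makes $\mu$ and $\tilde P$ square integrable against $e^{-\rho t}dt$. This excludes the homogeneous solution $e^{(\rho+\delta^*)t}$. Hence (5) holds with $\sigma=2$ and with $(\tilde P,\delta^*)$ in place of $(P,\delta)$.

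The argument of Section EC.1.2 now shows that every equilibrium solves (S) with these replacements. Lemma EC.1 gives the stated limit.

For existence, repeat Lemma EC.2 with $\tilde P(0)=P_0+\frac12(\delta^*-\delta)\mu(0)$ and

$$\bar P=\max\{P_0+\tfrac12(\delta^*-\delta)\bar\mu,\ 1,\ C_0/\delta^*\}.$$

The requirement $\bar\mu>2\bar P/(\rho+\delta^*)$ holds for large $\bar\mu$, because $\delta^*-\delta<\rho+\delta^*$. Since $c_0(\delta^*-\delta)/2<1$, the second coordinate of the square increases strictly from $0$ to $1$ over an interval of values of $\mu(0)$. The retraction argument therefore applies.

The resulting $\mu$ and $P$ are bounded. The verification in Section EC.1.2 shows that the path is an equilibrium. Q.E.D.

### EC.2.2. Proof of Proposition 5: General Preferences and Technologies

Existence follows from Lemma EC.3. Using (8), fix $0<\nu_1<\nu<\nu_2<a/\sigma$ with $\nu/\nu_1<1+\epsilon'$ and $\nu/\nu_2>1-\epsilon'$. Choose first $q>0$ and then $\epsilon>0$ so small that, with $k'=(\beta-\epsilon-2q)/(\xi+\epsilon)$,

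$$(\xi-\epsilon)\,[a-\epsilon-\nu_1(\sigma-1+\epsilon)]>\beta+\epsilon,\tag{EC.12}$$

$$\min\left\{k',\ \frac{a-\epsilon}{\sigma+\epsilon}\right\}>\nu_2,\tag{EC.13}$$

$$\min\{a-\epsilon+q,\ (a-\epsilon)(1+q),\ k'+\nu_2(\sigma-1-\epsilon)\}>a+\epsilon,\tag{EC.14}$$

$$\frac{a-\epsilon}{a+\epsilon}\cdot\frac{\nu}{\nu_2}>1-\epsilon'.\tag{EC.15}$$

This is possible because $a=k+\nu(\sigma-1)$, so all these inequalities hold strictly at $\epsilon=0$ for small $q>0$. The choices depend only on the benchmark and $\epsilon'$. Fix an optimal path of an $\epsilon$-close economy.

**Step 1: Research is slow when exposure is high.** We claim that

$$P(t)\ge A(t)^{-\nu_1}\quad\Longrightarrow\quad A(t+1)\le(1+o(1))A(t)\qquad\text{as }A(t)\to\infty.\tag{EC.16}$$

Write $A=A(t)$. By (EC.10) and the monotonicity of $h'$,

$$I(t)\le \frac{Cm(A)}{h'(\kappa_0A^{-\nu_1})}\le CA^{-[a-\epsilon-\nu_1(\sigma-1+\epsilon)]}.$$

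While knowledge stays below $2A$, Jensen's inequality bounds its increase over $[t,t+1]$ by

$$F(2A,1,I(t))\le(2A)^{1+\beta+\epsilon}I(t)^{\xi-\epsilon}.$$

This is $o(A)$ by (EC.12), which proves the claim.

If there were a singularity at $T$, the bound $P(t)\ge P_0e^{-\bar\delta T}$ would make (EC.16) apply just before $T$. Then $A(t+1)$ would be finite, a contradiction. So $T=\infty$.

**Step 2: Research is fast when exposure is low.** For each fixed $K>1$ and all large $t$, we claim that

$$P(t)\le A(t)^{-\nu_2}\quad\Longrightarrow\quad A(t+2)\ge KA(t).\tag{EC.17}$$

Suppose this fails at a large $t$. Put $A=A(t)$, $\tau=A^{-q}$, and $\hat\varphi=A^{-k'}$. Consider the following deviation.

- On $[t,t+\tau]$, set $l=1/2$ and add $\hat\varphi$ to the data flow.
- On $(t+\tau,t+2]$, set $l=0$ and keep the original data flow.
- After $t+2$, use the original controls.

By date $t+\tau$, knowledge under the deviation is at least

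$$\tau F(A,\tfrac12,\hat\varphi)\ge A^{1+q}>KA>A(t+2).$$

By comparison, the deviation yields at least as much consumption after $t+2$.

On $[t,t+2]$, the original consumption cost is at least $C^{-1}m(KA)$, and hence at least $C^{-1}A^{-a-\epsilon}$. The deviation's consumption cost there is at most

$$\tau\, m(A/2)+2m(A^{1+q})\le CA^{-(a-\epsilon+q)}+2A^{-(a-\epsilon)(1+q)}.$$

It remains to bound the extra harm. For small $P$ we have $h(P)\ge P^{\sigma+\epsilon}/(\sigma+\epsilon)$. Hence (EC.10) gives $I(u)\le CA^{-(a-\epsilon)/(\sigma+\epsilon)}$ for all $u\ge t$. By (EC.11) and (EC.13), $P(s)\le CA^{-\nu_2}$ for all $s\ge t$.

The deviation raises exposure by at most $\tau\hat\varphi\le A^{-k'}\le A^{-\nu_2}$. The extra harm is therefore at most

$$A^{-k'}h'(CA^{-\nu_2})/\rho\le CA^{-[k'+\nu_2(\sigma-1-\epsilon)]}.$$

By (EC.14), the last two displayed bounds are $o(A^{-a-\epsilon})$. The deviation is strictly better for large $t$, which proves (EC.17).

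**Step 3: Exposure decays at rate $\delta$.** Let $Z_2=PA^{\nu_2}$. For $s\ge t$ we always have $Z_2(s)\ge e^{-\bar\delta(s-t)}Z_2(t)$. Choose $K$ with $\kappa_0K^{\nu_2}=2$. For large $t$, (EC.17) shows that $Z_2(t)\le1$ implies $Z_2(t+2)\ge2Z_2(t)$.

Along a sequence of dates two units apart, $Z_2$ therefore eventually exceeds one and afterward stays at or above $\kappa_0$. Thus, for all large $t$,

$$P\ge\kappa_0^2A^{-\nu_2}.\tag{EC.18}$$

By (EC.10), (EC.18), and (EC.13),

$$\frac{I(t)}{P(t)}\le CA^{-(a-\epsilon)}P^{-(\sigma+\epsilon)}\le CA^{-(a-\epsilon)+\nu_2(\sigma+\epsilon)}\to0.$$

On $[t,t+1]$ we have $P(s)\ge e^{-\bar\delta}P(t)$. Also $d(P)/P\to\delta$, because $P\to0$. Hence

$$\log P(t+s)-\log P(t)\to-\delta s\qquad\text{uniformly for }s\in[0,1].\tag{EC.19}$$

In particular, $t^{-1}\log P\to-\delta$. With (EC.18), this gives

$$\liminf_{t\to\infty} t^{-1}\log A\ge\delta/\nu_2>(1-\epsilon')g^*.$$

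**Step 4: The upper bound.** Let $Z_1=PA^{\nu_1}$. By (EC.16) and (EC.19), there is a date $t_0$ such that, whenever $t\ge t_0$ and $Z_1(t)\ge1$,

$$Z_1(t+1)\le Z_1(t),\qquad \sup_{[t,t+1]}Z_1\le2Z_1(t).$$

Each maximal interval in $[t_0,\infty)$ on which $Z_1>1$ starts either at $t_0$ or at a date with $Z_1=1$. Iterating from that date gives $Z_1\le2\max\{1,Z_1(t_0)\}$. Therefore

$$\limsup_{t\to\infty} t^{-1}\log A\le\delta/\nu_1<(1+\epsilon')g^*.$$

**Step 5: Consumption.** Since $\bar c(t)\le A(t+1)$, the upper bound carries over. By Jensen's inequality and (EC.9), $m(\bar c(t))\le Cm(A(t))$. Thus $\bar c\to\infty$ and $\bar c^{\,-a-\epsilon}\le CA^{-a+\epsilon}$. By Step 3 and (EC.15),

$$\liminf_{t\to\infty}\frac{\log\bar c(t)}t\ge\frac{a-\epsilon}{a+\epsilon}\cdot\frac\delta{\nu_2}>(1-\epsilon')g^*.$$

Q.E.D.
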